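\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gff}{\mathcal X}
\newcommand{\brw}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\pk}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of tightness for the GFF]
{A short proof of tightness for the maximum of the two--dimensional discrete
Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bramson and Zeitouni that determines the
expected maximum of the two--dimensional discrete Gaussian free field up to an
error of order $1$, and shows that the recentered maximum is tight. Both bounds
on the expectation are deduced from the classical formula for the expected
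maximum of a Gaussian branching random walk, by three applications of the
Sudakov--Fernique inequality. For the lower bound, the leaves of the tree are
placed on a fat Cantor set. The deduction involves no modified branching random
walk, barrier estimate or second moment computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_N=\{0,\ldots,N-1\}^2$, and let $\partial V_N$ consist of the points of
$V_N$ with a coordinate equal to $0$ or $N-1$. For a simple random walk
$\{w_m\}$ on $\Z^2$ with hitting time $\tau$ of $\partial V_N$, put
$G_N(x,y)=E^x(\sum_{m<\tau}{\bf 1}_{w_m=y})$. The discrete Gaussian free field
(GFF) with Dirichlet boundary conditions is the centered Gaussian field
$\{\gff^N_z\}_{z\in V_N}$ whose covariance is $G_N$. Write
$\gff_N^*=\max_{z\in V_N}\gff^N_z$ and $M_N=\gff^*_N-E\gff^*_N$.

Bolthausen, Deuschel and Giacomin \cite{BDG} found the leading order of
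$\gff_N^*$. The following two theorems are due to Bramson and Zeitouni
\cite{BZ}, and our purpose is to give a simpler proof of them.

\begin{theorem}\label{theo-1}
One has $\sup_{N\geq1}E|M_N|<\infty$. In particular, $\{M_N\}_{N\geq 1}$ is tight.
\end{theorem}

Bolthausen, Deuschel and Zeitouni \cite{BDZ}, adapting an argument of Dekking
and Host \cite{DH}, had shown that tightness follows from a uniform bound on
$E\gff^*_{2N}-E\gff^*_N$. The main result is therefore the next one.

\begin{theorem}\label{theo-2}
With $c_1=2\sqrt{2/\pi}\log 2$ and $c_2=(3/4)\sqrt{2/\pi}$,
\[
E\gff^*_{2^n}=c_1n-c_2\log n+O(1).
\]
\end{theorem}

The same expansion for branching random walk (BRW) is classical. It goes back
to Bramson's work on branching Brownian motion \cite{Br}, and was proved in
generality by Addario-Berry and Reed \cite{ABR}. In \cite{BZ}, the upper bound
in Theorem \ref{theo-2} is read off from it by Gaussian comparison. The lower
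bound is the hard part. There, the GFF is compared with a modified BRW, which is
not indexed by a tree. The second moment method with a curved barrier is carried
out for that field, and the resulting probability bound is converted into a
bound on the mean by an iteration using the inequalities of Fernique and Borell.
The modified BRW is also the basis of the treatments in \cite{Ze,Ac,DRZ}. Biskup
\cite[Lecture 8]{Bi} avoids it, using instead a concentric decomposition of the
GFF and ballot estimates for the associated random walk.

We show that the lower bound, too, can be read off from the expansion for the
BRW. The obstruction to a direct comparison is that two neighboring points,
separated by a side of a large dyadic square, are far apart in the tree. Our
proof has two components. The first is to move the dyadic squares apart, by gaps
whose relative sizes are summable over the scales. This enlarges the box only by
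a constant factor. On the resulting fat Cantor set, the GFF dominates a BRW of
depth $n$ whose $k$th step is multiplied by $1+\frac1k-\frac1{n+1-k}$.

The second component shows that these multipliers lower the expected maximum by
at most a constant. We evaluate the perturbed BRW at the leaf that maximizes the
unperturbed one. It then suffices to know that this leaf gains, on average,
nearly the same amount over any $K$ consecutive generations. If it did not,
interleaving those generations with an independent tree of depth $K$ would
produce a BRW whose expected maximum is too large.

Comparison on well separated sub-boxes is a familiar device, and BRWs with time
dependent variance have been much studied, see, e.g., \cite{FZ}. The upper bound
below is that of \cite{BZ}, and the deduction of Theorem \ref{theo-1} is that of
\cite{BDZ}. We have not found the arguments of Sections \ref{sec-lbpre} and
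\ref{sec-lb} in the literature.

Section \ref{sec-prelim} collects the standard facts that we use, and Section
\ref{sec-ub} contains the upper bound. The perturbed BRW is treated in Section
\ref{sec-lbpre}. In Section \ref{sec-lb} we embed it in the box and conclude.
The only fact about the BRW that enters is Theorem \ref{theo-brw}, which
\cite{BZ} quotes for the upper bound. So that no work is left in this quotation,
the appendix proves it from the ballot estimate for a random walk below a
constant level.

\medskip
\noindent{\bf Notation:} $C$ stands for a finite positive absolute constant, not
necessarily the same at each occurrence, and $O(1)$ for a quantity bounded in
absolute value by such a constant. We write $\|\cdot\|$ for the $\ell^\infty$
norm on $\Z^2$.

\section{Preliminaries}\label{sec-prelim}

\subsection{The Sudakov--Fernique inequality}
See, e.g., \cite[Theorem 2.2.3]{AT} for the following.

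\begin{lemma}\label{sud-fer}
Let $Y$ and $Y'$ be centered Gaussian fields on the same finite set. If
$E(Y_x-Y_y)^2\leq E(Y'_x-Y'_y)^2$ for all $x,y$, then $E\max Y\leq E\max Y'$.
\end{lemma}

\subsection{Two properties of the GFF}
Let $U_1,\ldots,U_j\subset V_L$ be disjoint translates of $V_N$. By the Markov
property of the GFF \cite[Lecture 3]{Bi}, $\gff^L$ can be written as
$\varphi+\sum_i\gff^{(i)}$, where the summands are independent, $\varphi$ is a
centered Gaussian field, and $\gff^{(i)}$ is a GFF in $U_i$, extended by zero.
Evaluate $\gff^L$ at a point of $\bigcup_iU_i$ that maximizes $\sum_i\gff^{(i)}$.
This point is independent of $\varphi$, so
\begin{equation}\label{eq-markov}
E\gff_L^*\geq E\max_{z\in \bigcup_i U_i}\gff^L_z\geq E\max_{i\leq j}\max_{z\in U_i}\gff^{(i)}_z .
\end{equation}
In particular, $E\gff_N^*$ is nondecreasing in $N$.

To stay away from the boundary, set $\gamma=(2\log 2)/\pi$ and
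\[
Z^N_x=\gamma^{-1/2}\,\gff^{3N}_{x+(N,N)}\quad (x\in V_N),\qquad
Z_N^*=\max_{x\in V_N}Z^N_x .
\]
By \eqref{eq-markov},
\begin{equation}\label{eq-sandwich}
E\gff_N^*\leq\sqrt\gamma\,EZ_N^*\leq E\gff^*_{3N}.
\end{equation}
The potential kernel $\pk$ of the walk satisfies $\pk(0)=0$ and
$\pk(x)=\gamma\log_2\|x\|+O(1)$ for $x\neq0$, and one has
$G_{3N}(x,y)=E^x\pk(w_\tau-y)-\pk(x-y)$, with $\tau$ the hitting time of
$\partial V_{3N}$; see \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}. For
$x,y\in V_N+(N,N)$ we have $N\leq\|w_\tau-y\|\leq 3N$, so that
$G_{3N}(x,y)=\gamma\log_2N-\pk(x-y)+O(1)$. Hence there is a positive integer $p$
such that, for all $N$ and all distinct $x,y\in V_N$,
\begin{equation}\label{eq-incr}
\left|E(Z^N_x-Z^N_y)^2-2\log_2\|x-y\|\right|\leq 2p .
\end{equation}

\subsection{Branching random walks}
We regard $\Omega=\{0,1\}^2\subset\Z^2$ as an alphabet with four letters. For a
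word $\omega=\omega_1\cdots\omega_n\in\Omega^n$, let $\omega|k$ be its prefix of
length $k$. Attach independent standard Gaussian variables $\xi_u$ to the
nonempty words $u$. For $\sigma\in\mathbb R^n$ and $\omega\in\Omega^n$, define
\[
\brw_\omega=\sum_{k=1}^n\xi_{\omega|k},\qquad
\brw^\sigma_\omega=\sum_{k=1}^n\sigma_k\,\xi_{\omega|k}.
\]
Two words \emph{split at $k$} if $k$ is the first position at which they differ.
In that case,
\begin{equation}\label{eq-split}
E(\brw^\sigma_\omega-\brw^\sigma_{\omega'})^2=2\sum_{j=k}^n\sigma_j^2 .
\end{equation}
Let $\brw_n^*=\max_{\omega\in\Omega^n}\brw_\omega$ and $a_n=E\brw_n^*$. The next
statement is a special case of \cite[Theorem 3]{ABR}; see also the appendix.

\begin{theorem}\label{theo-brw}
With $\lambda=2\sqrt{\log2}$, one has
$a_n=\lambda n-\frac{3}{2\lambda}\log n+O(1)$.
\end{theorem}

We will use the Sudakov--Fernique inequality twice in the following form.

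\begin{lemma}\label{lem-pad}
Let $\ell\geq0$ be an integer and let $Y$ be a centered Gaussian field on
$\Omega^n$. Suppose that $E(Y_\omega-Y_{\omega'})^2\leq2(n+1-k+\ell)$ whenever
$\omega,\omega'$ split at $k$. Then $E\max Y\leq a_{n+\ell}$.
\end{lemma}

\begin{proof}
Append the same $\ell$ letters to each word. By \eqref{eq-split} and Lemma
\ref{sud-fer}, $E\max Y$ is at most the expected maximum of $\brw$ over the
resulting subset of $\Omega^{n+\ell}$.
\end{proof}

\section{The upper bound}\label{sec-ub}

\begin{proposition}\label{prop-ub}
For all $n\geq1$, $EZ^*_{2^n}\leq a_{n+p}$.
\end{proposition}

\begin{proof}
Binary expansion, $\omega\mapsto\sum_k2^{n-k}\omega_k$, identifies $\Omega^n$
with $V_{2^n}$. Words that split at $k$ correspond to points at distance less
than $2^{n+1-k}$. By \eqref{eq-incr}, Lemma \ref{lem-pad} applies with $\ell=p$.
\end{proof}

\section{The lower bound: preliminaries}\label{sec-lbpre}

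This section concerns only the BRW. Fix $n$, let $\omega^*\in\Omega^n$ be the
almost surely unique maximizer of $\brw$, and let
\[
\mu_k=E\,\xi_{\omega^*|k},\qquad k=1,\ldots,n,
\]
be its mean $k$th step. Then $\sum_k\mu_k=a_n$. Evaluating $\brw^\sigma$ at
$\omega^*$ gives, for every $\sigma$,
\begin{equation}\label{eq-linear}
E\max\brw^\sigma\geq\sum_{k=1}^n\sigma_k\mu_k .
\end{equation}
The key observation is that the maximizer travels at nearly constant mean speed.

\begin{lemma}\label{lem-speed}
For every interval $I=\{i+1,\ldots,i+K\}\subset\{1,\ldots,n\}$,
\[
\Big|\sum_{k\in I}\mu_k-a_K\Big|\leq CK^{2/3}.
\]
\end{lemma}

\begin{proof}
Write $s=\sum_{k\in I}\mu_k$, and let $\alpha,\beta$ be real numbers with
$\alpha^2+\beta^2=2$. Put $\sigma_k=\alpha$ for $k\in I$ and $\sigma_k=1$
otherwise. With $\brw'$ an independent BRW on $\Omega^K$, built from variables
$\xi'_u$, consider
\[
Y_{\omega,\eta}=\brw^\sigma_\omega+\beta\,\brw'_\eta,\qquad
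(\omega,\eta)\in\Omega^n\times\Omega^K .
\]
Taking for $\eta$ the maximizer of $\brw'$ and using \eqref{eq-linear}, we get
\begin{equation}\label{eq-Ylow}
E\max Y\geq a_n-s+\alpha s+\beta a_K .
\end{equation}

On the other hand, identify $(\omega,\eta)$ with the interleaved word
\[
\omega_1\cdots\omega_i\;\;\omega_{i+1}\eta_1\;\;\omega_{i+2}\eta_2\;\cdots\;
\omega_{i+K}\eta_K\;\;\omega_{i+K+1}\cdots\omega_n\ \in\Omega^{n+K}.
\]
Then $Y_{\omega,\eta}$ has one summand for each position in this word:
$\sigma_j\xi_{\omega|j}$ at the position of $\omega_j$, and $\beta\xi'_{\eta|j}$
at the position of $\eta_j$. Different positions use independent families of
variables, and the summand at a given position is indexed by letters up to that
position only. The variances of the summands are, in order,
\[
1,\ldots,1,\ \alpha^2,\beta^2,\ \ldots,\ \alpha^2,\beta^2,\ 1,\ldots,1 .
\]
Suppose two interleaved words split at $k$. In the difference of the two values
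of $Y$, the positions before $k$ cancel, and each other position contributes at
most twice its variance to the second moment. Since $\alpha^2+\beta^2=2$, the
variances at positions $k,\ldots,n+K$ add up to at most $(n+K+1-k)+1$. Lemma
\ref{lem-pad}, with $\ell=1$, therefore gives
\begin{equation}\label{eq-Yup}
E\max Y\leq a_{n+K+1}.
\end{equation}

Let $\Delta=a_{n+K+1}-a_n-a_K$. Combining \eqref{eq-Ylow} and \eqref{eq-Yup},
with $(\alpha,\beta)$ a positive multiple of $(s,a_K)$, yields
\[
\sqrt{2s^2+2a_K^2}\leq s+a_K+\Delta .
\]
In particular $\Delta\geq0$. Squaring and rearranging, we obtain
\[
(s-a_K-\Delta)^2\leq4a_K\Delta+2\Delta^2 .
\]
By Theorem \ref{theo-brw}, $a_K\leq CK$ and
$\Delta\leq\frac3{2\lambda}\log K+C\leq CK^{1/3}$. The lemma follows.
\end{proof}

From now on, we take
\begin{equation}\label{eq-sigma}
\sigma_k=1+\frac1k-\frac1{n+1-k},\qquad v_k=\sum_{j=k}^n\sigma_j^2,\qquad
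k=1,\ldots,n .
\end{equation}
The first bound in the next lemma says that this perturbation costs little. The
second will show that it leaves enough room to separate the dyadic squares.

\begin{lemma}\label{lem-sigma}
For all $n\geq1$,
\[
E\max\brw^\sigma\geq a_n-C\qquad\text{and}\qquad\sum_{k=1}^n2^{k+v_k}\leq C2^n .
\]
\end{lemma}

\begin{proof}
Let $D_K=\sum_{k=1}^K(\mu_k-\mu_{n+1-k})$. Then $D_n=0$, and Lemma
\ref{lem-speed}, applied to the first $K$ and to the last $K$ generations, gives
$|D_K|\leq CK^{2/3}$. By \eqref{eq-linear} and summation by parts,
\[
E\max\brw^\sigma\geq a_n+\sum_{k=1}^n\frac{\mu_k-\mu_{n+1-k}}{k}
=a_n+\sum_{K=1}^{n-1}\frac{D_K}{K(K+1)}\geq a_n-C .
\]

For the second bound, let $\eps_k=\frac1k+\frac1{n+1-k}=\frac{n+1}{k(n+1-k)}$.
We have $\sum_j(\sigma_j-1)^2\leq C$ and
\[
\sum_{j=k}^n(\sigma_j-1)\leq1+\log\frac nk-\log(n+1-k)\leq1+\log\eps_k .
\]
Hence $v_k\leq n-k+2\log\eps_k+C$, that is,
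$2^{k+v_k}\leq C2^n\eps_k^{2\log2}$. Since $2\log2>1$, the sum of
$\eps_k^{2\log 2}$ over $k$ is bounded uniformly in $n$.
\end{proof}

\section{The lower bound and proofs of the theorems}\label{sec-lb}

\begin{proposition}\label{prop-lb}
There is a positive integer $q$ such that $EZ^*_{2^{n+q}}\geq a_n-C$ for all
$n\geq1$.
\end{proposition}

\begin{proof}
With $v_k$ as in \eqref{eq-sigma}, define the gaps $d_k$ and, by downward
recursion from $k=n$, the integers $r_k$ by
\[
d_k=\lceil2^{v_k+p}\rceil,\qquad r_k=d_k+\sum_{j=k+1}^nr_j .
\]
Place the word $\omega\in\Omega^n$ at the point
$x(\omega)=\sum_kr_k\omega_k\in\Z^2$. Since
$\sum_{j\geq k}r_j=d_k+2\sum_{j>k}r_j$, Lemma \ref{lem-sigma} gives
\[
\sum_{k=1}^nr_k=\sum_{k=1}^n2^{k-1}d_k\leq2^p\sum_{k=1}^n2^{k+v_k}<2^{n+q}
\]
for an integer $q\geq 1$ that does not depend on $n$. Thus all the points
$x(\omega)$ lie in $V_N$, where $N=2^{n+q}$.

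If $\omega,\omega'$ split at $k$, then
$\|x(\omega)-x(\omega')\|\geq r_k-\sum_{j>k}r_j=d_k$. By \eqref{eq-incr} and
\eqref{eq-split},
\[
E\big(Z^N_{x(\omega)}-Z^N_{x(\omega')}\big)^2\geq2\log_2d_k-2p\geq2v_k
=E(\brw^\sigma_\omega-\brw^\sigma_{\omega'})^2 .
\]
Lemmas \ref{sud-fer} and \ref{lem-sigma} now give
$EZ_N^*\geq E\max\brw^\sigma\geq a_n-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-2}]
By \eqref{eq-sandwich}, the monotonicity of $E\gff_N^*$, and Propositions
\ref{prop-ub} and \ref{prop-lb}, for $n>q+2$,
\[
\sqrt\gamma\,(a_{n-q-2}-C)\leq E\gff^*_{2^n}\leq\sqrt\gamma\,a_{n+p}.
\]
Apply Theorem \ref{theo-brw}, noting that $\sqrt\gamma\,\lambda=c_1$ and
$3\sqrt\gamma/(2\lambda)=c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-1}]
Let $X,X'$ be independent copies of $\gff_N^*$. The box $V_{2N}$ contains two
disjoint translates of $V_N$, so \eqref{eq-markov} and Jensen's inequality give
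\[
E\gff^*_{2N}\geq E\max(X,X')=E\gff^*_N+\tfrac12E|X-X'|
\geq E\gff_N^*+\tfrac12E|M_N| .
\]
If $2^n\leq N<2^{n+1}$, then
$E\gff^*_{2N}-E\gff^*_N\leq E\gff^*_{2^{n+2}}-E\gff^*_{2^n}$ by monotonicity,
and this is bounded by Theorem \ref{theo-2}.
\end{proof}

\appendix
\section{The maximum of the branching random walk}

For completeness, we prove Theorem \ref{theo-brw}. The methods are standard. We
split a path at its extremum in the spirit of \cite{Ai}, compute the second
moment as in \cite[Lemma 2.7]{BDiZ}, and finish with a recursion of the type
used in \cite{DH}. The one outside ingredient is the ballot estimate
\cite[Lemma A.1]{AS}: for a random walk $\{S_j\}$ with standard Gaussian steps
and $S_0=0$, and for $s,t\geq0$ and $k\geq1$,
\begin{equation}\label{eq-ballot}
P\Big(\max_{j\leq k}S_j\leq s,\ s-S_k\in[t,t+1]\Big)\leq C(1+s)(1+t)k^{-3/2}.
\end{equation}

Fix $n$, set $\rho=n^{3/(2n)}$, and define $\theta\in[1,2]$ by
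$4e^{-\theta^2/2}=\rho$. Then
\[
m_n:=n\theta=\lambda n-\tfrac3{2\lambda}\log n+O(1),
\]
so we must show that $a_n=m_n+O(1)$. Let $b_k=\rho^k(k+1)^{-3/2}$ for
$0\leq k\leq n$. Because $(\log x)/x$ decreases on $[3,\infty)$ and
$\rho^n=n^{3/2}$, we have, for $L\geq0$,
\begin{equation}\label{eq-b}
b_k\leq C,\qquad\sum_{L\leq k\leq n-L}b_kb_{n-k}\leq C(L+1)^{-1/2}.
\end{equation}

For $u\in\Omega^k$, put $T_u=\brw_u-\theta k$, with $T=0$ at the empty word. For
$s,t\geq0$, let $\NN_k(s,t)$ count the $u\in\Omega^k$ such that $T_{u|j}\leq s$
for all $j\leq k$ and $T_u\geq s-t$. The law of $\xi_u-\theta$ has density
$e^{-\theta x-\theta^2/2}$ with respect to the standard Gaussian law, so
\begin{equation}\label{eq-tilt}
E\NN_k(s,t)=\rho^kE\Big[e^{-\theta S_k};\ \max_{j\leq k}S_j\leq s,\ S_k\geq s-t\Big].
\end{equation}
Summing \eqref{eq-ballot} over unit intervals gives, for $0\leq k\leq n$ (the
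case $k=0$ being trivial),
\begin{equation}\label{eq-count}
E\NN_k(s,t)\leq C(1+s)(1+t)e^{\theta(t-s)}b_k .
\end{equation}

\subsubsection*{The right tail}
For an integer $h\geq1$, let $A_h$ be the event that some $\omega\in\Omega^n$
has $T_\omega>0$ and $\max_jT_{\omega|j}\in(h-1,h]$. If this maximum is attained
at $j=k$, then $\omega|k$ is counted by $\NN_k(h,1)$, and the rest of $\omega$ is
counted by the copy of $\NN_{n-k}(0,h)$ in the subtree rooted at $\omega|k$.
With $L=e^{h/2}$, \eqref{eq-b} and \eqref{eq-count} give
\begin{align*}
P(A_h)&\leq\sum_{k\notin[L,n-L]}E\NN_k(h,1)
+\sum_{k\in[L,n-L]}E\NN_k(h,1)\,E\NN_{n-k}(0,h)\\
&\leq CLhe^{-h}+Ch^2L^{-1/2}\leq Ch^2e^{-h/4}.
\end{align*}
Therefore
\begin{equation}\label{eq-right}
E(\brw_n^*-m_n)_+\leq\sum_{h\geq1}hP(A_h)\leq C .
\end{equation}

\subsubsection*{The level $m_n$ is reached with positive probability}
Let $H=\NN_n(1,1)$. Realize $S$ as a Brownian motion at integer times, and
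require the Brownian motion to stay below $1$ on all of $[0,n]$. By
\eqref{eq-tilt} and the reflection principle,
\[
EH\geq e^{-2}n^{3/2}\big(P(S_n\in[0,1])-P(S_n\in[1,2])\big)\geq1/C .
\]
Classify the ordered pairs of words counted by $H$ according to their longest
common prefix $u\in\Omega^k$ and the integer $i\geq0$ with $T_u\in(-i,1-i]$.
Then $u$ is counted by $\NN_k(1,i+1)$, and both continuations are counted by the
copy of $\NN_{n-k}(i+1,2)$ rooted at $u$. Continuations through distinct
children of $u$ are independent. Hence, by \eqref{eq-count} and \eqref{eq-b},
\begin{align*}
EH^2&\leq\sum_{k=0}^n\sum_{i\geq0}E\NN_k(1,i+1)\,\big(E\NN_{n-k}(i+1,2)\big)^2\\
&\leq C\sum_{k=0}^nb_kb_{n-k}^2\sum_{i\geq0}(1+i)^3e^{-\theta i}\leq C .
\end{align*}
By the Cauchy--Schwarz inequality,
$P(\brw_n^*\geq m_n)\geq P(H\geq1)\geq\delta$ for an absolute constant
$\delta>0$.

\subsubsection*{The left tail}
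Let $W_n=(m_n-\brw_n^*)_+$, and let $W_n'$ be an independent copy. Choosing the
better of two subtrees rooted in the first generation shows that
\[
a_{n+1}\geq m_n-E\min(W_n,W_n')\geq m_n-(1-\delta)EW_n ,
\]
where we used $\min(W_n,W_n')\leq W_n{\bf 1}_{W_n'>0}$. Together with
\eqref{eq-right} and $m_{n+1}-m_n\leq C$, this gives
\[
EW_{n+1}=m_{n+1}-a_{n+1}+E(\brw^*_{n+1}-m_{n+1})_+\leq C+(1-\delta)EW_n .
\]
So $EW_n$ is bounded. In view of \eqref{eq-right}, $a_n=m_n+O(1)$. \qed

\begin{thebibliography}{BDiZ16}

\bibitem[Ac14]{Ac}
J.~Acosta, Tightness of the recentered maximum of log-correlated Gaussian
fields, \emph{Electron. J. Probab.} 19 (2014); arXiv:1311.2000.

\bibitem[ABR09]{ABR}
L.~Addario-Berry and B.~Reed, Minima in branching random walks,
\emph{Ann. Probab.} 37 (2009), 1044--1079.

\bibitem[AT07]{AT}
R.~J.~Adler and J.~E.~Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

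\bibitem[Ai13]{Ai}
E.~A\"{\i}d\'ekon, Convergence in law of the minimum of a branching random walk,
\emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem[AS10]{AS}
E.~A\"{\i}d\'ekon and Z.~Shi, Weak convergence for the minimal position in a
branching random walk: a simple proof, \emph{Period. Math. Hungar.} 61 (2010),
43--54; arXiv:1006.1266.

\bibitem[Bi20]{Bi}
M.~Biskup, Extrema of the two-dimensional discrete Gaussian free field, in
\emph{Random Graphs, Phase Transitions, and the Gaussian Free Field}, Springer,
2020; arXiv:1712.09972.

\bibitem[BDG01]{BDG}
E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin, Entropic repulsion and the
maximum of the two-dimensional harmonic crystal, \emph{Ann. Probab.} 29 (2001),
1670--1692.

\bibitem[BDZ11]{BDZ}
E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni, Recursions and tightness for the
maximum of the discrete, two dimensional Gaussian free field,
\emph{Electron. Commun. Probab.} 16 (2011), 114--119.

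\bibitem[Br78]{Br}
M.~Bramson, Maximal displacement of branching Brownian motion,
\emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

\bibitem[BDiZ16]{BDiZ}
M.~Bramson, J.~Ding and O.~Zeitouni, Convergence in law of the maximum of
nonlattice branching random walk, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 52 (2016), 1897--1924; arXiv:1404.3423.

\bibitem[BZ12]{BZ}
M.~Bramson and O.~Zeitouni, Tightness of the recentered maximum of the
two-dimensional discrete Gaussian free field, \emph{Comm. Pure Appl. Math.} 65
(2012), 1--20; arXiv:1009.3443.

\bibitem[DH91]{DH}
F.~M.~Dekking and B.~Host, Limit distributions for minimal displacement of
branching random walks, \emph{Probab. Theory Related Fields} 90 (1991),
403--426.

\bibitem[DRZ17]{DRZ}
J.~Ding, R.~Roy and O.~Zeitouni, Convergence of the centered maximum of
log-correlated Gaussian fields, \emph{Ann. Probab.} 45 (2017), 3886--3928.

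\bibitem[FZ12]{FZ}
M.~Fang and O.~Zeitouni, Branching random walks in time inhomogeneous
environments, \emph{Electron. J. Probab.} 17 (2012).

\bibitem[LL10]{LL}
G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge
University Press, 2010.

\bibitem[Ze16]{Ze}
O.~Zeitouni, Branching random walks and Gaussian fields, in \emph{Probability
and Statistical Physics in St.~Petersburg}, Proc. Sympos. Pure Math. 91, Amer.
Math. Soc., 2016.

\end{thebibliography}

\end{document}
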